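\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Kt}{\mathcal{K}_\theta}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[An elementary approach to the compressed shift]{An elementary approach to the reducibility of the compressed shift over the bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be a rational inner function on the bidisk with no univariate inner factor, and let $S_z$ be the compressed shift on $H^2(\D^2)\ominus\theta H^2(\D^2)$. Lu, Yang and Zu proved that $S_z^*$ is a generalized Cowen--Douglas operator, and that $S_z$ is reducible exactly when the kernel space vector bundle of $S_z^*$ is strictly reducible. We give a short self-contained proof. It needs no characteristic functions, no factorization of $\theta$, no branches of algebraic functions and no theory of good inner functions. The main step is a count of zeros, which shows that the Fredholm points of $S_z$ are dense in the disk.
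\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the open unit disk, $\T$ for its boundary, and $dm$ for normalized Lebesgue measure on $\T^2$. The Hardy space $H^2(\D^2)$ consists of the holomorphic functions $f=\sum a_{jk}z^jw^k$ on $\D^2$ with
\[
\|f\|^2=\sum_{j,k\ge0}|a_{jk}|^2<\infty .
\]
Multiplication by a bounded holomorphic function $\varphi$ is denoted by $T_\varphi$. Such a function is \emph{inner} if its boundary values have modulus one almost everywhere on $\T^2$. An inner function $\theta$ determines a Beurling type quotient module and a compressed shift,
\[
\Kt=H^2(\D^2)\ominus\theta H^2(\D^2),\qquad S_z=P_{\Kt}T_z|_{\Kt},
\]
and $S_z^*$ is the restriction of $T_z^*$ to $\Kt$. We call $S_z$ \emph{reducible} if some closed subspace other than $\{0\}$ and $\Kt$ is invariant under both $S_z$ and $S_z^*$.

The reducibility of $S_z$ has been approached in several ways. Bickel and Liaw \cite{BL} considered the reducing subspaces that come from Agler decompositions. Yang, Zhu and Lu \cite{YZL,ZYL} used the characteristic function and settled the case of rational inner functions of degree $(n,1)$. For arbitrary degree, Lu, Yang and Zu \cite{LYZ} turned to the geometric method of Cowen and Douglas \cite{CoD}. They found that the eigenvectors of $S_z^*$ over a single domain need not span $\Kt$ \cite[Example 3.7]{LYZ}, and they introduced the following class.

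\begin{definition}[\cite{LYZ}, Definition 1.3]\label{def:CD}
Let $V\subset\mathbb C$ be a bounded open set with components $V_i$, finite or countable in number, and let $\alpha=(\alpha_i)$ be positive integers. A bounded operator $T$ on a separable Hilbert space $\mathcal H$ lies in the \emph{generalized Cowen--Douglas class} $\mathfrak B_\alpha(V)$ if
\begin{enumerate}
\item $T-\mu$ is onto for every $\mu\in V$;
\item the spaces $\Ker(T-\mu)$, $\mu\in V$, have dense span in $\mathcal H$;
\item $\dim\Ker(T-\mu)=\alpha_i$ whenever $\mu\in V_i$.
\end{enumerate}
\end{definition}

Over each $V_i$ these kernels form a Hermitian holomorphic vector bundle $E_T(V_i)$. The disjoint union of these bundles is the \emph{kernel space vector bundle} $E_T$. It is \emph{strictly reducible} if it has a nontrivial orthogonal decomposition and every such decomposition is nontrivial over each component; see Definition \ref{def:red}. We write $\sigma_e$ for the essential spectrum and $V^*=\{\bar\mu:\mu\in V\}$. The purpose of this paper is a simpler proof of the main theorem of \cite{LYZ}.

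\begin{Thm}[Theorem \ref{thm:CD} and Theorem \ref{thm:strict}]
Let $\theta$ be a nonconstant rational inner function on $\D^2$ with no univariate inner factor, and let $\Omega_1,\dots,\Omega_N$ be the components of $\Omega=\sigma(S_z)\setminus\sigma_e(S_z)$. Then $S_z^*\in\mathfrak B_\alpha(\Omega^*)$, where $\alpha_i$ is the number of zeros of $\theta(\lambda,\cdot)$ in $\D$ for any $\lambda\in\Omega_i$. Moreover, $S_z$ is reducible if and only if $E_{S_z^*}$ is strictly reducible.
\end{Thm}

The hardest point is the spanning condition (2). As in \cite{LYZ}, we show that a function $f$ orthogonal to all the kernels is divisible by $\theta$. In \cite[Theorems 3.11 and 4.8]{LYZ} this is done one irreducible factor of $\theta$ at a time, using Hartogs' theorem and continuation along the branches of an algebraic function. Rudin's theorem on good inner functions then puts $f/\theta$ in $H^2(\D^2)$. We show instead that the Fredholm points are dense in $\D$: in any disk, a point $\lambda$ at which $\theta(\lambda,\cdot)$ has the most zeros is such a point. One Cauchy integral then divides $f$ by the whole of $\theta$, so multiple zeros and singular points need no attention. The norm of the quotient is computed on lines through the origin.

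The other two parts of the proof also become shorter. One exact sequence gives the kernels, the surjectivity and the Fredholm points together; it replaces the results on characteristic functions from \cite{DY,Yan} that are used in \cite{LYZ}. For strict reducibility we keep the idea of \cite[Theorem 4.10]{LYZ}, which is to test an eigenvector against the reproducing kernels at zeros of $\theta$. A countability argument takes the place of the local frames and holomorphic branches used there. No result of \cite{LYZ} is assumed.

Section 2 determines $\Omega$ and the kernel spaces. Section 3 proves that these spaces span $\Kt$. Section 4 deduces the Main Theorem.

\section{The Fredholm points of the compressed shift $S_z$}

From now on $\theta$ is a nonconstant rational inner function with no inner factor depending only on $z$. Factors depending only on $w$ are allowed until Lemma \ref{lem:count}. By \cite[Theorem 5.2.5]{Rud} we may write $\theta=q/p$, where $p$ and $q$ are coprime polynomials and $p$ has no zeros in $\D^2$. Since $\theta$ is inner, $|p|=|q|$ on $\T^2$.

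Let $H^2_w\subset H^2(\D^2)$ be the subspace of functions of $w$ alone. For $\lambda\in\D$ put $f_\lambda=f(\lambda,\cdot)$ and $k_\lambda(z)=(1-\bar\lambda z)^{-1}$, so that
\begin{equation}\label{eq:rep}
\langle f,k_\lambda g\rangle=\langle f_\lambda,g\rangle,\qquad f\in H^2(\D^2),\ g\in H^2_w .
\end{equation}
The first lemma collects well-known facts (compare \cite{Kne}).

\begin{lemma}\label{lem:basic}
The function $\theta$ is holomorphic near $\D\times\overline{\D}$. Moreover, $\theta(\cdot,\eta)\not\equiv0$ for $\eta\in\T$, and $\theta_\lambda\not\equiv0$ for $\lambda\in\D$.
\end{lemma}

\begin{proof}
Let $\eta\in\T$. The polynomials $p(\cdot,\eta)$ and $q(\cdot,\eta)$ have the same modulus on $\T$. Neither is zero, since otherwise $w-\eta$ would divide both $p$ and $q$. For $r<1$ the polynomial $p(\cdot,r\eta)$ has no zeros in $\D$, so by Hurwitz's theorem $p(\cdot,\eta)$ has none. This proves the first two claims. If $\theta_\lambda\equiv0$, the Schwarz lemma shows that $(z-\lambda)/(1-\bar\lambda z)$ is an inner factor of $\theta$, which we have excluded.
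\end{proof}

For $\lambda\in\D$ let $n(\lambda)$ be the number of zeros of $\theta_\lambda$ in $\D$, counted with multiplicity. It is at most $\deg_w q$. Put
\[
G=\{\lambda\in\D:\theta_\lambda\text{ has no zeros on }\T\},\qquad E(\lambda)=\Ker(S_z^*-\bar\lambda).
\]
The next theorem is the part of \cite[Section 2]{LYZ} that we need. That spectral properties of $S_z-\lambda$ can be read from $T_{\theta_\lambda}$ is a familiar principle of model theory \cite{NF,DY}; here it comes from a standard use of the snake lemma.

\begin{theorem}\label{thm:spec}
Let $\lambda\in\D$.
\begin{enumerate}
\item $E(\lambda)=\{k_\lambda g: g\in H^2_w,\ g\perp\theta_\lambda H^2_w\}$.
\item $S_z^*-\bar\lambda$ is Fredholm if and only if $\lambda\in G$. In that case it is onto, $\dim E(\lambda)=n(\lambda)$, and $\theta_\lambda H^2_w$ is closed.
\end{enumerate}
Moreover, the set $\Omega=\sigma(S_z)\setminus\sigma_e(S_z)$ is given by
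\begin{equation}\label{eq:Omega}
\Omega=\{\lambda\in G:n(\lambda)>0\}.
\end{equation}
\end{theorem}

\begin{proof}
Since $T_\theta$ is an isometry, the sequence
\[
0\longrightarrow\Kt\longrightarrow H^2(\D^2)\xrightarrow{\ T_\theta^*\ }H^2(\D^2)\longrightarrow0
\]
is exact. The operator $T_z^*-\bar\lambda$ acts on each term and commutes with the arrows. On $H^2(\D^2)$ its kernel is $k_\lambda H^2_w$, and it is onto because $(T_z^*-\bar\lambda)T_z=I-\bar\lambda T_z$ is invertible. The snake lemma therefore gives an exact sequence of vector spaces
\[
0\longrightarrow E(\lambda)\longrightarrow k_\lambda H^2_w\xrightarrow{\ T_\theta^*\ }k_\lambda H^2_w\longrightarrow\Kt/\Ran(S_z^*-\bar\lambda)\longrightarrow0 .
\]
By \eqref{eq:rep}, the middle map is $k_\lambda g\mapsto k_\lambda T_{\theta_\lambda}^*g$, where $T_{\theta_\lambda}$ acts on $H^2_w$. This proves (1). It also shows that $S_z^*-\bar\lambda$ and $T_{\theta_\lambda}^*$ have isomorphic kernels and isomorphic cokernels, so one is Fredholm exactly when the other is.

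A Toeplitz operator with continuous symbol is Fredholm exactly when the symbol has no zeros on $\T$ \cite[Theorem 7.26]{Dou}. For $T_{\theta_\lambda}$ this means $\lambda\in G$. In that case $\theta_\lambda$ is a Blaschke product of degree $n(\lambda)$ times an invertible element of $H^\infty(\D)$. Hence $T_{\theta_\lambda}$ is injective with closed range of codimension $n(\lambda)$, and (2) follows on taking adjoints.

To obtain \eqref{eq:Omega} it remains to see that $\Omega$ does not meet $\T$. Let $|\lambda|=1$. If $S_zf=\lambda f$, then $\|P_{\Kt}zf\|=\|zf\|$, so $zf=\lambda f$ and $f=0$. Also $S_z^*-\bar\lambda$ is injective, because $T_z^{*j}\to0$ strongly. So if $S_z-\lambda$ is Fredholm, it is invertible.
\end{proof}

\begin{remark}
The set $G$ is open and $n$ is locally constant on it, by the argument principle. Thus $\Omega$ is open and $n$ is constant on each of its components. There are finitely many components, although we shall not use this. Indeed, by \eqref{eq:Omega}, $\Omega$ is the projection of $\{q=0\}\cap\D^2$ to the $z$-plane with the projection of $\{q=0\}\cap(\D\times\T)$ removed. Projections of semialgebraic sets are semialgebraic, and a semialgebraic set has finitely many components \cite[Theorems 2.2.1 and 2.4.5]{BCR}.
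\end{remark}

\section{Spanning property of the kernel spaces}

In this section we prove that the spaces $E(\lambda)$, $\lambda\in\Omega$, span $\Kt$. The following lemma is all that we need to know about the shape of the essential spectrum.

\begin{lemma}\label{lem:dense}
The set $G$ is dense in $\D$.
\end{lemma}

\begin{proof}
Let $U\subset\D$ be an open disk. The function $n$ is bounded and integer valued, so it attains its maximum over $U$ at some $\lambda\in U$. We claim that $\lambda\in G$.

Suppose that $\theta(\lambda,\eta)=0$ with $\eta\in\T$. As $r\uparrow1$, the functions $\theta(\cdot,r\eta)$ converge locally uniformly on $\D$ to $\theta(\cdot,\eta)\not\equiv0$. By Hurwitz's theorem there are points $\lambda_r\to\lambda$ with $\theta(\lambda_r,r\eta)=0$. Fix $\rho<1$ such that the $n(\lambda)$ zeros of $\theta_\lambda$ in $\D$ lie in $\rho\D$. For $r>\rho$ close to $1$, Hurwitz's theorem shows that $\theta_{\lambda_r}$ also has $n(\lambda)$ zeros in $\rho\D$. It has the further zero $r\eta$. Thus $\lambda_r\in U$ and $n(\lambda_r)>n(\lambda)$, a contradiction.
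\end{proof}

The next lemma is the rational case of \cite[Theorem 5.4.2]{Rud}. In this case the classical method of slice functions (see \cite{Rud}) proves it directly.

\begin{lemma}\label{lem:slice}
If $g$ is holomorphic on $\D^2$ and $\theta g\in H^2(\D^2)$, then $g\in H^2(\D^2)$.
\end{lemma}

\begin{proof}
For $h$ holomorphic on $\D^2$ and $\zeta\in\T^2$, put $h^\zeta(t)=h(t\zeta)$, $t\in\D$. If $h=\sum_j h_j$ is the homogeneous expansion, then $h^\zeta(t)=\sum_j h_j(\zeta)t^j$. Hence, with infinite values allowed,
\begin{equation}\label{eq:slice}
\|h\|^2=\sum_j\int_{\T^2}|h_j|^2\,dm=\int_{\T^2}\|h^\zeta\|^2_{H^2(\D)}\,dm(\zeta).
\end{equation}
Each $\theta^\zeta=q^\zeta/p^\zeta$ is rational, bounded on $\D$ and unimodular on $\T$. So $|\theta^\zeta(t)|\to1$ uniformly as $|t|\to1$, and $\theta^\zeta g^\zeta$ and $g^\zeta$ have the same $H^2(\D)$ norm, finite or not. Now \eqref{eq:slice} gives $\|g\|=\|\theta g\|<\infty$.
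\end{proof}

We pass from $G$ to all of $\D$ with a Cauchy integral in one variable, as in the usual proof of the Riemann extension theorem.

\begin{theorem}\label{thm:span}
$\bigvee_{\lambda\in\Omega}E(\lambda)=\Kt$.
\end{theorem}

\begin{proof}
Let $f\in\Kt$ be orthogonal to $E(\lambda)$ for all $\lambda\in\Omega$. By Theorem \ref{thm:spec}, $E(\lambda)=\{0\}$ for $\lambda\in G\setminus\Omega$, so $f\perp E(\lambda)$ for all $\lambda\in G$. By \eqref{eq:rep} and the same theorem,
\begin{equation}\label{eq:div}
f_\lambda\in\theta_\lambda H^2_w\qquad\text{for all }\lambda\in G .
\end{equation}

Given $(z_0,w_0)\in\D^2$, choose $r$ with $|w_0|<r<1$ such that $\theta_{z_0}$ has no zeros on $r\T$. Then choose a disk $U\subset\D$ about $z_0$ such that $\theta$ has no zeros on $U\times r\T$. The function
\[
g(z,w)=\frac1{2\pi i}\int_{|u|=r}\frac{f(z,u)}{\theta(z,u)}\,\frac{du}{u-w}
\]
is holomorphic on $U\times r\D$. By \eqref{eq:div} and Cauchy's formula, $\theta g=f$ when $z\in U\cap G$. By Lemma \ref{lem:dense} and continuity, $\theta g=f$ on all of $U\times r\D$.

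Thus $f/\theta$ extends holomorphically to $\D^2$, and Lemma \ref{lem:slice} gives $f\in\theta H^2(\D^2)$. Since $f\in\Kt$, we conclude that $f=0$.
\end{proof}

\section{The generalized Cowen--Douglas property and strict reducibility}

The first half of the Main Theorem is now immediate. As in \cite[Theorem 4.8]{LYZ}, inner factors depending only on $w$ are allowed.

\begin{theorem}\label{thm:CD}
Let $\theta$ be a nonconstant rational inner function with no inner factor depending only on $z$. Then $S_z^*\in\mathfrak B_\alpha(\Omega^*)$, where $\alpha_i$ is the value of $n$ on the component $\Omega_i$ of $\Omega$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:spec} gives $\alpha_i>0$ and conditions (1) and (3) of Definition \ref{def:CD}. Theorem \ref{thm:span} is condition (2).
\end{proof}

For the second half we recall why kernels form a bundle. This is standard (see \cite[Proposition 1.11]{CoD}).

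\begin{lemma}\label{lem:bundle}
Let $A$ be a bounded operator on a Hilbert space. Suppose that $A-\mu$ is onto and has finite dimensional kernel for every $\mu$ in a domain $V$. Then these kernels form a holomorphic vector bundle over $V$, possibly of rank zero.
\end{lemma}

\begin{proof}
Let $\mu_0\in V$ and let $R$ be a bounded right inverse of $A-\mu_0$. Then $A-\mu=(A-\mu_0)(I-(\mu-\mu_0)R)$. For $\mu$ near $\mu_0$, the operator $(I-(\mu-\mu_0)R)^{-1}$ depends holomorphically on $\mu$ and maps $\Ker(A-\mu_0)$ bijectively onto $\Ker(A-\mu)$.
\end{proof}

\begin{definition}[\cite{LYZ}, Definitions 4.1 and 4.9]\label{def:red}
Let $T\in\mathfrak B_\alpha(V)$ act on $\mathcal H$. A \emph{decomposition} $E_T=E^1\oplus E^2$ consists of holomorphic subbundles $E^1(V_i)$ and $E^2(V_i)$ of each $E_T(V_i)$, possibly of rank zero, such that
\begin{enumerate}
\item $E_T(V_i)=E^1(V_i)\oplus E^2(V_i)$ for every $i$;
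\item for all $i$ and $j$, every fibre of $E^1(V_i)$ is orthogonal in $\mathcal H$ to every fibre of $E^2(V_j)$.
\end{enumerate}
It is \emph{nontrivial} if each of $E^1$ and $E^2$ has a nonzero fibre. The bundle $E_T$ is \emph{reducible} if it has a nontrivial decomposition. It is \emph{strictly reducible} if, in addition, both summands of every nontrivial decomposition have positive rank over every $V_i$.
\end{definition}

For $T=S_z^*$ we write $E^k(\lambda)$ for the fibre of $E^k$ over $\bar\lambda$. Strictness comes from the following lemma.

\begin{lemma}\label{lem:count}
Suppose that $\theta$ has no univariate inner factor. Let $\lambda\in\D$ and let $\Omega_i$ be any component of $\Omega$. If $x\in E(\lambda)$ is orthogonal to $E(\mu)$ for every $\mu\in\Omega_i$, then $x=0$.
\end{lemma}

\begin{proof}
Write $x=k_\lambda g$ with $g\in H^2_w$. By \eqref{eq:Omega}, for each $\mu\in\Omega_i$ there is a point $a(\mu)\in\D$ with $\theta(\mu,a(\mu))=0$. The reproducing kernel $k_\mu(z)k_{a(\mu)}(w)$ lies in $E(\mu)$, by Theorem \ref{thm:spec}(1). Hence $x(\mu,a(\mu))=0$, that is, $g(a(\mu))=0$.

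For each $a\in\D$ the polynomial $q(\cdot,a)$ is nonzero, since otherwise $(w-a)/(1-\bar aw)$ would be an inner factor of $\theta$. So the map $\mu\mapsto a(\mu)$ is finite-to-one. It follows that $g$ has uncountably many zeros in $\D$, and $g=0$.
\end{proof}

\begin{theorem}\label{thm:strict}
Let $\theta$ be a nonconstant rational inner function with no univariate inner factor. Then $S_z$ is reducible if and only if $E_{S_z^*}$ is strictly reducible.
\end{theorem}

\begin{proof}
Let $\Kt=\mathcal M_1\oplus\mathcal M_2$, where $\mathcal M_1$ and $\mathcal M_2$ are nonzero reducing subspaces, and write $S_z^*=A_1\oplus A_2$ accordingly. For $\lambda\in\Omega$, each $A_k-\bar\lambda$ is onto, and $E(\lambda)$ is the direct sum of the spaces $E^k(\lambda)=\Ker(A_k-\bar\lambda)\subset\mathcal M_k$. By Lemma \ref{lem:bundle} this is a decomposition of $E_{S_z^*}$. It is nontrivial, because by Theorem \ref{thm:span} the spaces $E(\lambda)$ cannot all lie in $\mathcal M_1$ or all lie in $\mathcal M_2$. So $E_{S_z^*}$ is reducible.

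Now let $E^1\oplus E^2$ be any nontrivial decomposition, and suppose that one summand, say $E^1$, has rank zero over $\Omega_i^*$. Then $E^2(\mu)=E(\mu)$ for all $\mu\in\Omega_i$, so every fibre of $E^1$ is orthogonal to all these spaces. By Lemma \ref{lem:count} every fibre of $E^1$ is zero, a contradiction. So $E_{S_z^*}$ is strictly reducible.

Conversely, given a nontrivial decomposition, put $\mathcal M_k=\bigvee_{\lambda\in\Omega}E^k(\lambda)$. These two subspaces are nonzero, orthogonal and invariant under $S_z^*$. By Theorem \ref{thm:span} their sum is $\Kt$. Hence they reduce $S_z$.
\end{proof}

This completes the proof of the Main Theorem. We close with a consequence for the von Neumann algebra $V^*(S_z)=\{S_z,S_z^*\}'$. The proof of \cite[Proposition 4.6]{LYZ} shows that its elements are determined by their action on one fibre over each component. In fact a single fibre is enough.

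\begin{corollary}
Under the hypotheses of Theorem \ref{thm:strict}, the map $X\mapsto X|_{E(\lambda)}$ is a faithful $*$-representation of $V^*(S_z)$ for each $\lambda\in\Omega$. In particular, $\dim V^*(S_z)\le\min_i\alpha_i^2$.
\end{corollary}

\begin{proof}
If $X\in V^*(S_z)$, then $X$ and $X^*$ leave $E(\lambda)$ invariant, so the map is a $*$-representation. Suppose that $X\ne0$ vanishes on $E(\lambda)$. Then $\mathcal M_1=(\Ker X)^\perp$ and $\mathcal M_2=\Ker X$ are nonzero reducing subspaces. They give a nontrivial decomposition with $E^1(\lambda)=\{0\}$, contrary to Theorem \ref{thm:strict}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} K. Bickel and C. Liaw, \emph{Properties of Beurling-type submodules via Agler decompositions}, J. Funct. Anal. \textbf{272} (2017), 83--111.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

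\bibitem{CoD} M. J. Cowen and R. G. Douglas, \emph{Complex geometry and operator theory}, Acta Math. \textbf{141} (1978), 187--261.

\bibitem{Dou} R. G. Douglas, \emph{Banach Algebra Techniques in Operator Theory}, 2nd ed., Springer, New York, 1998.

\bibitem{DY} R. G. Douglas and R. Yang, \emph{Operator theory in the Hardy space over the bidisk (I)}, Integral Equations Operator Theory \textbf{38} (2000), 207--221.

\bibitem{Kne} G. Knese, \emph{Polynomials with no zeros on the bidisk}, Anal. PDE \textbf{3} (2010), 109--149.

\bibitem{LYZ} Y. Lu, Y. Yang and C. Zu, \emph{A geometric approach to the compressed shift operator on the Hardy space over the bidisk}, arXiv:2601.09145 (2026).

\bibitem{Rud} W. Rudin, \emph{Function Theory in Polydiscs}, Benjamin, New York, 1969.

\bibitem{NF} B. Sz.-Nagy and C. Foias, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, Amsterdam, 1970.

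\bibitem{Yan} R. Yang, \emph{Operator theory in the Hardy space over the bidisk (II)}, Integral Equations Operator Theory \textbf{42} (2002), 99--124.

\bibitem{YZL} Y. Yang, S. Zhu and Y. Lu, \emph{The reducibility of compressed shifts on a class of quotient modules over the bidisk}, Ann. Funct. Anal. \textbf{10} (2019), 447--459.

\bibitem{ZYL} S. Zhu, Y. Yang and Y. Lu, \emph{The reducibility of compressed shifts on Beurling type quotient modules over the bidisk}, J. Funct. Anal. \textbf{278} (2020), 108304.

\end{thebibliography}

\end{document}
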